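# A SHORT PROOF OF THE EDGEWORTH EXPANSION FOR STUDENTIZED STATISTICS UNDER WEAK DEPENDENCE

Claude

*Autonomous unpublished manuscript*

Lahiri (2010) established Edgeworth expansions of arbitrary order for statistics studentized by a lag-window variance estimator under strong mixing. In this paper, we give a short and self-contained proof of his main theorem. The statistic is written as a smooth function of one sum of block variables, and the characteristic function of that sum is factorized by an elementary recursion. The argument needs no coupling, no truncation of the summands and no multivariate expansion theorem. It also weakens the assumptions and gains a power of the sample size in the error.

## 1. Introduction

The higher-order accuracy of tests and confidence intervals is read off from the Edgeworth expansion (EE) of a studentized statistic. For independent data, such a statistic is a smooth function of a fixed number of means, and the theory of Bhattacharya and Ghosh (1978) applies. For dependent data, the standard error involves a growing number of sample autocovariances, and the problem is much harder. It was solved to all orders by Lahiri (2010), hereafter [L].

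To describe the result, let $\{X_i\}_{i\in\mathbb Z}$ be a strictly stationary sequence in $\mathbb R^d$ with mean $\mu$ and autocovariances $\Gamma(k)=\operatorname{Cov}(X_0,X_k)$. Let $H:\mathbb R^d\to\mathbb R$ have gradient $h$. Given a bandwidth $\ell=\ell_n$ and weights $w_{kn}$, put

$$\hat\Gamma_n(k)=\frac1n\sum_{i=1}^{n-k}(X_i-\bar X_n)(X_{i+k}-\bar X_n)',\qquad \hat\Sigma_n=\hat\Gamma_n(0)+\sum_{k=1}^{\ell}w_{kn}\{\hat\Gamma_n(k)+\hat\Gamma_n(k)'\},$$

$$T_n=\frac{n^{1/2}\{H(\bar X_n)-H(\mu)\}}{\max\{h(\bar X_n)'\hat\Sigma_nh(\bar X_n),\,n^{-1}\}^{1/2}}.$$

Fix an integer $s\ge3$ and write $b=n/\ell$. Theorem 3.1 of [L] approximates the distribution function of $T_n$ by an EE, uniformly, with an error of order

$$\delta_n=b^{-(s-2)/2}(\log n)^{-2}.$$

The main obstacle is the mean correction in $\hat\Sigma_n$. It multiplies $\bar X_n$ by sums over the two ends of the sample, and so ties all the observations together. In [L], the ends are detached by the coupling of Bradley (1983), within the semi-invariant calculus of Götze and Hipp (1983) and Lahiri (2007). This gives a multivariate EE, which is then transformed into one for $T_n$.

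Our proof rests on three observations.

1. The end sums can be carried as an extra coordinate. Then $T_n$ is a smooth function of an ordinary sum $V$ of block variables, whose limiting covariance is singular.
2. The singularity is harmless, because no multivariate EE is needed. Only the characteristic function of $V$ near a single line matters. Its derivatives play no role, and the required tail bound comes out of the same calculation.
3. A recursion of bounded depth factorizes this characteristic function almost as in the independent case. The cumulant bounds, the local expansion and the Gaussian decay all follow from it.

Section 2 lists the assumptions, and Section 3 defines the EE and states the main results. Section 4 states the estimates for $V$. All proofs are in Section 5. We end this section with a review of earlier work.

Second-order EEs for studentized statistics are due to Götze and Künsch (1996) and Lahiri (1996), and Velasco and Robinson (2001) treated Gaussian series. Lahiri (2007) obtained general-order EEs for sums of block variables. Jirak (2025), Cai, Lu and Zhang (2026) and Jirak and Wu (2026) prove sharp Berry–Esseen bounds for studentized sums of functions of independent innovations. For general-order EEs of $T_n$, we know of no proof other than that in [L].

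Several of our tools are borrowed. Lemma 5.2 adapts to mixing sequences the factorization of Heinrich (1982) for $m$-dependent sums; its telescoping step is also familiar from Tikhomirov (1980). Lemma 5.3 is the conditioning argument of Götze and Hipp (1983), used also in [L]. Lemma 5.4 follows James and Mayne (1962) and Bhattacharya and Ghosh (1978). For independent data, polynomial statistics were studied by Chibisov (1972, 1980), and Bai and Rao (1991) showed that smoothness in one suitable coordinate can suffice. We prove each of these steps in the form needed.

## 2. Theoretical framework and assumptions

Without loss of generality, $\mu=0$. We identify a symmetric matrix with the vector of its entries on and above the diagonal. Let $\iota=\sqrt{-1}$, $b_0=\lceil b\rceil$ and

$$Y_{in}^{\#}=X_iX_i'+\sum_{k=1}^{\ell\wedge(n-i)}w_{kn}(X_iX_{i+k}'+X_{i+k}X_i'),\qquad Y_{in}=Y^\#_{in}-EY^\#_{in}.$$

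The block variables are

$$W_j=\sum_{i=(j-1)\ell+1}^{j\ell\wedge n}\big(\ell^{-1/2}X_i,\ \ell^{-1}Y_{in}\big),\qquad 1\le j\le b_0.$$

Let $\{\mathcal D_i\}_{i\in\mathbb Z}$ be sub-$\sigma$-fields of the underlying probability space. Write $\mathcal D(I)$ for the $\sigma$-field generated by $\{\mathcal D_i:i\in I\}$, and $\mathcal D_i^j=\mathcal D([i,j])$. Let $\alpha(\cdot,\cdot)$ be the strong mixing coefficient and $\|\cdot\|_r$ the $L^r$ norm.

**Assumptions.** There is a $\kappa\in(0,1/2]$ such that the following hold, for all large $n$ where $n$ occurs.

**(A.1)** (i) $\kappa\log n\le\ell\le n^{1-\kappa}$. (ii) $H$ is $\nu+2$ times differentiable near $0$, where $\nu\ge1$ is an integer with $n^{-\nu/2}=O(b^{-(s-2)/2})$.

**(A.2)** (i) $\max_j\|W_j\|_{s+\kappa}\le\kappa^{-1}$. (ii) $\tau_\infty^2\equiv\sum_{k\in\mathbb Z}h(0)'\Gamma(k)h(0)>0$. (iii) The $w_{kn}$ are uniformly bounded, and $w_{kn}\to1$ for each $k$.

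**(A.3)** For $i\ge1$ and $m>\kappa^{-1}$, some $\mathcal D_{i-m}^{i+m}$-measurable $X_{i,m}^\dagger$ satisfies $E\|X_i-X^\dagger_{i,m}\|\le\kappa^{-1}e^{-\kappa m}$.

**(A.4)** $\alpha(\mathcal D_{-\infty}^i,\mathcal D_{i+m}^\infty)\le\kappa^{-1}e^{-\kappa m}$ for $i,m\ge1$.

**(A.5)** For $1\le i<k<r<j$, $m>\kappa^{-1}$ and every event $F\in\mathcal D_i^j$,

$$E\big|P\big(F\mid\mathcal D(\mathbb Z\setminus[k,r])\big)-P\big(F\mid\mathcal D([i-m,j+m]\setminus[k,r])\big)\big|\le\kappa^{-1}e^{-\kappa m}.$$

**(A.6)** For each sufficiently large fixed integer $M$ and all $n\ge n_0(M)$,

$$E\Big|E\Big\{\exp\Big(\iota t'\sum_{|i-j|\le M}W_i\Big)\,\Big|\,\mathcal D(\mathbb Z\setminus I_j)\Big\}\Big|\le1-\kappa$$

whenever $M<j<b_0-M$ and $b^{1/2-\kappa}\le\|t\|\le b^{(s-2)/2+\kappa}$. Here $I_j=[(j-\lfloor M/2\rfloor)\ell+1,\,(j+\lfloor M/2\rfloor+1)\ell]$.

For small enough $\kappa$, these conditions follow from those with the same labels in [L]. The differences are as follows.

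- In (A.1), [L] requires $\ell=O(n^{1/2-\kappa})$. Its integer $\nu(s)$ is an admissible $\nu$.
- In (A.2), [L] requires nonsingularity of the spectral density at zero and of the limiting covariance of the quadratic terms. The first of these, with the condition $h(0)\neq0$ of [L], implies (A.2)(ii). The second is not needed.
- In (A.5) and (A.6), [L] places a supremum over $F$, respectively $t$, inside the expectation.
- In (A.6), the range of $\|t\|$ in [L] begins at a point of order $O(b^{(1-\kappa_0)/2})$ for some $\kappa_0>0$. It therefore contains ours when $\kappa<\kappa_0/2$.

## 3. Main results

### 3.1. Definition of the EE

Put $\varepsilon=b^{-1/2}$. Let $S_k$ and $S_k^*$ be the sums of the first $k$ and the last $k$ observations, and define

$$Z=n^{1/2}\bar X_n,\qquad Q=(n\ell)^{-1/2}\sum_{i=1}^nY_{in},\qquad B=\ell^{-3/2}\sum_{k=1}^\ell w_{kn}(S_k+S_k^*).$$

Let $V=(Z,Q,\varepsilon B)$, a centered random vector of dimension $D=2d+d(d+1)/2$. Multiplying out gives

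$$\hat\Gamma_n(k)=n^{-1}\sum_{i=1}^{n-k}X_iX_{i+k}'-(1+k/n)\bar X_n\bar X_n'+n^{-1}(S_k^*\bar X_n'+\bar X_nS_k').$$

Hence

$$\hat\Sigma_n=\Sigma_n+\varepsilon Q-\varepsilon^2\bar w_nZZ'+\varepsilon^3(BZ'+ZB'),\tag{3.1}$$

where $\Sigma_n=n^{-1}\sum_iEY_{in}^\#$ and $\bar w_n=\ell^{-1}\{1+2\sum_{k=1}^\ell w_{kn}(1+k/n)\}=O(1)$. Set

$$\sigma_n^2=h(0)'\Sigma_nh(0),\qquad \tau_n^2=\operatorname{Var}(h(0)'Z),$$

$$\tau_{1n}^2=h(0)'\Big[\Gamma(0)+\sum_{k=1}^\ell w_{kn}\{\Gamma(k)+\Gamma(k)'\}\Big]h(0),\qquad e_n=\tau_n/\tau_{1n}.$$

The $\Gamma(k)$ decay exponentially (Lemma 5.1). So all three variances tend to $\tau_\infty^2$, and $\sigma_n^2-\tau_{1n}^2=O(n^{-1})$.

Let $H_*$ be the Taylor polynomial of $H$ at $0$ of degree $\nu+1$, with gradient $h_*$. For $x=(x_1,x_2,x_3)\in\mathbb R^D$, partitioned like $V$, put

$$g(x)=\frac{\ell^{1/2}\{H_*(\ell^{-1/2}x_1)-H_*(0)\}}{\{h_*(\ell^{-1/2}x_1)'[\Sigma_n+x_2-\bar w_nx_1x_1'+x_3x_1'+x_1x_3']\,h_*(\ell^{-1/2}x_1)\}^{1/2}}.$$

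The numerator and the radicand are polynomials with bounded coefficients, and the radicand equals $\sigma_n^2$ at $0$. Thus every derivative of $g$ is bounded on a fixed ball about $0$, uniformly in large $n$. By (3.1), $\varepsilon^{-1}g(\varepsilon V)$ is $T_n$ with $H_*$ in place of $H$ and without the floor $n^{-1}$.

Let $g_k$ be the homogeneous term of degree $k$ in the Taylor series of $g$. In particular, $g_1(x)=\omega'x$ with $\omega=(h(0)/\sigma_n,0,0)$. The stochastic expansion of $T_n$ is

$$T_{1n}=G_\varepsilon(V),\qquad\text{where }G_z(x)=\sum_{k=1}^{s-1}z^{k-1}g_k(x).$$

The *formal* moments of a polynomial in $V$ are computed from the joint cumulants of $V$, with those of order greater than $s$ replaced by zero. Let $\chi_{r,n}$ be the resulting formal cumulants of $T_{1n}$. Define $\Psi_{s,n}^\circ$ as the distribution function of the signed measure with Fourier transform

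$$\hat\Psi^\circ_{s,n}(\lambda)=e^{-e_n^2\lambda^2/2}\sum_{j=0}^{s-2}\frac1{j!}\Big(\sum_{r=1}^s\{\chi_{r,n}-e_n^2\mathbb 1(r=2)\}\frac{(\iota\lambda)^r}{r!}\Big)^j.\tag{3.2}$$

The expansion $\Psi_{s,n}$ of [L, (3.1)–(3.4)] arises from this one by three bookkeeping operations.

**(E1)** $T_{1n}$ is written as a polynomial in $(Z,Q,B)$, and finitely many Taylor terms with coefficients $O(\delta_n)$ are removed or added. The variables $\hat A_{1n},\hat A_{2n},\hat A_{3n}$ of [L] are $Q$, $-\bar w_nZZ'$ and $BZ'+ZB'$.

**(E2)** The formal cumulants, and then the polynomial in (3.2), are sorted by the powers $n^{-j/2}b^{-k/2}$, with bounded coefficients. Terms of order $O(\delta_n)$ are dropped.

**(E3)** Each remaining term, a multiple of a derivative of the $N(0,e_n^2)$ density, is expanded in powers of $a_n^{-1}=e_n^{-1}-1$. The series is stopped at a power $i$ with $n^{-j/2}b^{-k/2}|a_n^{-1}|^{i+1}=O(\delta_n)$. If no such $i$ exists, the whole series is kept.

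With $\phi$ the standard normal density, this yields the three-series form

$$\Psi_{s,n}'(u)=\Big[1+\sum_{i,j,k}a_n^{-i}n^{-j/2}b^{-k/2}p_{i,j,k,n}(u)\Big]\phi(u),$$

where the $p_{i,j,k,n}$ are polynomials.

### 3.2. Main results

**Theorem 3.1.** *Under* (A.1)–(A.6),

$$\sup_{u\in\mathbb R}|P(T_n\le u)-\Psi^\circ_{s,n}(u)|=O\big(b^{-(s-2)/2-\kappa/5}\big).$$

**Corollary 3.2** (Theorem 3.1 of [L]). *Under* (A.1)–(A.6), *for any choices in* (E1)–(E3),

$$\sup_{u\in\mathbb R}|P(T_n\le u)-\Psi_{s,n}(u)|=O\big(b^{-(s-2)/2}(\log n)^{-2}\big).$$

**Remark 3.1.** We have made two conventions of [L] precise. First, some discarded terms are marked there only as $o(b^{-(s-2)/2})$, whereas the stated rate requires them to be $O(\delta_n)$. If larger terms are discarded, their size is simply added to the error. Second, [L] uses one symbol for $\sigma_n^2$ and $\tau_{1n}^2$. The Taylor expansion is centered at $\sigma_n^2$, as in (6.46) of [L]. Either quantity may be used in $e_n$, with no change in our proof.

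## 4. Characteristic functions of augmented sums of block variables

Append a third component to each $W_j$. It equals $\ell^{-3/2}\sum_kw_{kn}S_k$ for $j=1$, equals $\ell^{-3/2}\sum_kw_{kn}S_k^*$ for $j=b_0$, and is zero otherwise. Call the resulting vector $W_j^+$. Then

$$V=\varepsilon S,\qquad\text{where }S=\sum_{j=1}^{b_0}W_j^+.$$

For $2\le r\le s$, write the $r$th cumulant of $\theta'V$ as $\varepsilon^{r-2}K_r(\theta)$, so that $K_r$ is a homogeneous polynomial of degree $r$. Let $\varphi(\theta)=Ee^{\iota\theta'V}$ and $p=s+\kappa/2$.

**Theorem 4.1.** *Assume* (A.1)–(A.6).

(a) *The coefficients of $K_2,\dots,K_s$ are bounded in $n$.*

(b) *Uniformly in $\|\theta\|\le\varepsilon^{-1/3}$,*

$$\varphi(\theta)=\exp\Big(\sum_{r=2}^s\varepsilon^{r-2}\frac{K_r(\iota\theta)}{r!}\Big)+O\big(\varepsilon^{p-2}(1+\|\theta\|)^p\big).$$

(c) *For every $A>0$, $\varphi(\lambda\omega+y)=O(n^{-A})$ uniformly in $\log n\le|\lambda|\le\varepsilon^{1-s}$ and $\|y\|\le|\lambda|/\log n$.*

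## 5. Proofs

### 5.1. Notation and preliminaries

Throughout, $n$ is large. Positive constants $C,c$ and order symbols are uniform in $n$, in block indices and in Fourier variables. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$. Note that $n^{-1/2}\le\varepsilon\le n^{-\kappa/2}$. We use four classical facts.

**(F1)** Let $\alpha_0=\alpha(\mathcal G,\mathcal H)$. If $f_1,f_2$ are complex, bounded by $1$, and measurable for $\mathcal G,\mathcal H$ respectively, then $|Ef_1f_2-Ef_1Ef_2|\le16\alpha_0$ [Ibragimov and Linnik (1971), Section 17.2]. If $\xi$ is real and $\mathcal H$-measurable, and $1\le p\le r$, then $\|E(\xi|\mathcal G)-E\xi\|_p\le6\alpha_0^{1/p-1/r}\|\xi\|_r$ [McLeish (1975), Lemma 2.1].

**(F2)** For martingale differences $\Delta_i$ and $p\ge2$, $\|\sum_{i\le k}\Delta_i\|_p\le C_pk^{1/2}\max_i\|\Delta_i\|_p$. This is Burkholder's inequality [Hall and Heyde (1980), Theorem 2.10] combined with Minkowski's.

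**(F3)** If $F$ is a distribution function and $\Psi$ has a bounded, integrable signed density of total mass $1$, then for $U>0$,

$$\sup|F-\Psi|\le C\int_{-U}^U\frac{|\hat F(\lambda)-\hat\Psi(\lambda)|}{|\lambda|}\,d\lambda+\frac{C\sup|\Psi'|}{U}.$$

This is Esseen's inequality [Petrov (1975), Chapter V].

**(F4)** The joint cumulant of $r$ products of variables is a sum over those partitions of the set of all factors that connect the $r$ products. Each partition contributes the product of the joint cumulants of its parts [Leonov and Shiryaev (1959)]. This identity is algebraic, so it also holds for formal moments.

**Lemma 5.1.**

(i) *$\|X_1+\dots+X_k\|_p\le Ck^{1/2}$ and $\|\Gamma(k)\|\le Ce^{-ck}$ for $k\ge1$.*

(ii) *For each $m\ge1$, there are $\mathcal D_{(j-m-2)\ell+1}^{(j+m+1)\ell}$-measurable vectors $\tilde W_j^+$ with $E\|W_j^+-\tilde W_j^+\|\le C\ell e^{-cm\ell}$. Here $C,c$ do not depend on $m$, and the third component of $\tilde W_j^+$ is zero for $1<j<b_0$.*

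(iii) *The vectors $W_j^+$ and $(Z,Q,B)$ are bounded in $L^p$.*

*Proof.* By (A.2)(i), $X_1+\dots+X_n\in L^{s+\kappa}$ for all large $n$. Differencing and stationarity give $X_1\in L^{s+\kappa}$. Put $X_{i,m}=E(X_i|\mathcal D_{i-m}^{i+m})$. By (A.3), $E\|X_i-X_{i,m}\|\le Ce^{-\kappa m}$. Interpolation with the $L^{s+\kappa}$ bound gives

$$\|X_i-X_{i,m}\|_p\le Ce^{-cm}.\tag{5.1}$$

Now $W_j^+$ is a polynomial of degree at most two in the $X_i$ with $(j-2)\ell<i\le(j+1)\ell$. Its nonconstant coefficients have absolute sum $O(\ell)$. Substituting $X_{i,m\ell}$ for $X_i$ proves (ii).

Let $\mathcal F_j=\mathcal D_{-\infty}^j$ for $j\ge1$, and let $\mathcal F_j$ be trivial for $j\le0$. Apply (5.1) with $m=j$, and then apply (5.1) and (F1) with $m=\lfloor j/2\rfloor$. This gives

$$\|X_i-E(X_i|\mathcal F_{i+j})\|_p+\|E(X_i|\mathcal F_{i-j})\|_p\le Ce^{-cj},\qquad j\ge0.$$

Hence $X_i=\sum_{j\in\mathbb Z}\Delta_{i,j}$, where $\Delta_{i,j}=E(X_i|\mathcal F_{i+j})-E(X_i|\mathcal F_{i+j-1})$ and $\|\Delta_{i,j}\|_p\le Ce^{-c|j|}$. For fixed $j$, these are martingale differences in $i$, so (F2) gives the first bound in (i). The second follows from $\Gamma(k)=\sum_jE\Delta_{1,j+k}\Delta_{1+k,j}'$.

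By (i), the end sums, and hence the $W_j^+$ and $B$, are bounded in $L^p$. Finally, by (ii), the $W_j$ satisfy (A.3) and (A.4) relative to the $\sigma$-fields $\mathcal D_{(j-1)\ell+1}^{j\ell}$, uniformly in $n$. The martingale argument did not use stationarity, so it also bounds $(Z,Q)=\varepsilon\sum_jW_j$ in $L^p$. ∎

### 5.2. Proof of the result from Section 4

Fix a large $A$. Since $\ell\ge\kappa\log n$, we can choose a *constant* $m\ge2$ such that (A.6) applies with $M=4m$ and

$$\sum_jE\|W_j^+-\tilde W_j^+\|+e^{-\kappa m\ell}=O(n^{-A}).\tag{5.2}$$

In this subsection, constants may depend on $A$. Split the blocks into $N=\lfloor b_0/4m\rfloor$ consecutive groups of size $4m$, adding the leftover blocks to the last group.

**Lemma 5.2.** *For $\|t\|\le\varepsilon^\kappa$, there are functions $\rho_k(t)=1+O(\|t\|^2)$ such that*

$$Ee^{\iota t'S}=\rho_1\cdots\rho_N+O\Big(n^{1-A}\max_{1\le k\le N}|\rho_{k+1}\cdots\rho_N|\Big).\tag{5.3}$$

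*Moreover, $\log\rho_k(t)=\Lambda_k(t)+O(\|t\|^p)$, where $\Lambda_k$ is a polynomial with bounded coefficients and with terms of degrees $2,\dots,s$ only. The quadratic part of $\Lambda_k$ is the same real form $-\gamma(t)$ for all $3\le k\le N-1$.*

*Proof.* Let $\xi_k$ be the sum of the $W_j^+$ in the $k$th group, with $\xi_k=0$ for $k\le0$. These vectors are centered and bounded in $L^p$.

The approximants in the groups up to $k$ and in the groups from $k+2$ on involve $\mathcal D_i$'s at least $m\ell$ apart. So (5.2), (A.4) and (F1) give

$$Ef_1f_2=Ef_1\,Ef_2+O(n^{-A})\tag{5.4}$$

for any functions $f_1$ of $(\xi_j)_{j\le k}$ and $f_2$ of $(\xi_j)_{j\ge k+2}$ that are bounded by $C$ and $C$-Lipschitz in each argument.

*The recursion.* Put $\zeta_k=e^{\iota t'\xi_k}-1$, $\Pi_k=\prod_{j\le k}(1+\zeta_j)$ and $\varphi_k=E\Pi_k$. Applying $\Pi_j=\Pi_{j-1}+\zeta_j\Pi_{j-1}$ repeatedly to the last term gives

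$$\Pi_k=\Pi_{k-1}+\sum_{r=1}^{r_0-1}\zeta_k\cdots\zeta_{k-r+1}\Pi_{k-r-1}+\zeta_k\cdots\zeta_{k-r_0+1}\Pi_{k-r_0}.$$

In the last term, bound every second $|\zeta_j|$ by $2$ and apply (5.4) to the others. Since $E|\zeta_j|=O(\|t\|)$, its expectation is $O(\|t\|^{r_0/2}+n^{-A})$. This is $O(n^{-A})$ for a suitable constant $r_0\ge3$. Each term of the sum omits the index $k-r$, so (5.4) yields

$$\varphi_k=\varphi_{k-1}+\sum_{r=1}^{r_0-1}\beta_{k,r}\varphi_{k-r-1}+O(n^{-A}),\qquad \beta_{k,r}=E\zeta_k\cdots\zeta_{k-r+1}.\tag{5.5}$$

By Taylor's formula and Hölder's inequality, up to errors $O(\|t\|^3)$,

$$\beta_{k,1}=-\tfrac12E(t'\xi_k)^2,\qquad \beta_{k,2}=-E(t'\xi_k)(t'\xi_{k-1}),\qquad \beta_{k,r}=0\quad(r\ge3).\tag{5.6}$$

In particular, every $\beta_{k,r}$ is $O(\|t\|^2)$.

*The factorization.* Set $\rho_k=1$ for $k\le0$, and define recursively

$$\rho_k=1+\sum_{r=1}^{r_0-1}\frac{\beta_{k,r}}{\rho_{k-1}\cdots\rho_{k-r}}.\tag{5.7}$$

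By induction, $|\rho_k-1|\le C\|t\|^2\le1/2$. Let $d_k=\varphi_k-\rho_k\varphi_{k-1}$, which is zero for $k\le0$. Using $\varphi_{j-1}=(\varphi_j-d_j)/\rho_j$ a total of $r$ times gives

$$\varphi_{k-r-1}=\frac{\varphi_{k-1}}{\rho_{k-1}\cdots\rho_{k-r}}+O\Big(\max_{j<k}|d_j|\Big).$$

Substituting this in (5.5) gives $|d_k|\le C\|t\|^2\max_{j<k}|d_j|+Cn^{-A}$. Hence $\max_k|d_k|=O(n^{-A})$. Now (5.3) follows from

$$\varphi_N=\rho_1\cdots\rho_N+\sum_{k=1}^Nd_k\,\rho_{k+1}\cdots\rho_N.$$

*The expansion.* For $u\le p$, say that a family of functions has *order $u$* if each is a polynomial of degree at most $s$ plus $O(\|t\|^u)$, with bounds on the coefficients and the remainder that are uniform in $k$ and $n$. This property is preserved by sums and products. It is also preserved by reciprocals and logarithms of functions of the form $1+O(\|t\|^2)$.

The $\beta_{k,r}$ have order $p$, since each is a signed sum of $2^r$ characteristic functions of vectors bounded in $L^p$. The $\rho_k$ have order $2$. If they have order $u$, then (5.7) and $\beta_{k,r}=O(\|t\|^2)$ show that they have order $\min(u+2,p)$. After finitely many steps, the $\rho_k$, and hence the $\log\rho_k$, have order $p$.

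By (5.6) and (5.7), $\Lambda_k$ begins with $-\frac12E(t'\xi_k)^2-E(t'\xi_k)(t'\xi_{k-1})$. The sequence $\xi_2,\dots,\xi_{N-1}$ is stationary, which proves the last assertion. ∎

**Lemma 5.3.** *Write $t=(t_1,t_2)\in\mathbb R^{D-d}\times\mathbb R^d$. If $\|t_1\|\ge\varepsilon^\kappa/2$ and $\|t\|\le b^{(s-2+\kappa)/2}$, then $Ee^{\iota t'S}=O(n^{s-A})$.*

*Proof.* Let $\mathcal J$ be the set of multiples of $15m$ in $[15m,b_0-15m]$, so that $|\mathcal J|\ge cb$. For $j\in\mathcal J$, let $I_j$ be as in (A.6) with $M=4m$, and put

$$\mathcal G_j=\mathcal D(\mathbb Z\setminus I_j),\qquad \mathcal G_j^*=\mathcal D\big([(j-7m)\ell,(j+7m)\ell]\setminus I_j\big),$$

$$F_j=\exp\Big(\iota t'\sum_{|i-j|\le4m}\tilde W_i^+\Big),\qquad F_j^*=E(F_j|\mathcal G_j^*).$$

The variable $F_j$ is $\mathcal D_{(j-6m)\ell}^{(j+6m)\ell}$-measurable. Integrating (A.5) over the level sets of its real and imaginary parts gives

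$$E|E(F_j|\mathcal G_j)-F_j^*|=O(n^{-A}).\tag{5.8}$$

Write $\exp(\iota t'\sum_i\tilde W_i^+)=F_0\prod_{j\in\mathcal J}F_j$. The factor $F_0$ has modulus one and contains all the dependence on $t_2$. By Lemma 5.1(ii), $F_0$ is $\mathcal G_j$-measurable for every $j\in\mathcal J$. So are $F_k$ and $F_k^*$ for $k\ne j$. We may therefore replace the $F_j$ by the $F_j^*$ one at a time, at a cost of (5.8) each.

The $\sigma$-fields $\mathcal G_j^*$ are separated by distances of at least $m\ell$. Thus (5.2) and (F1) give

$$|Ee^{\iota t'S}|\le E\prod_{j\in\mathcal J}|F_j^*|+O(n^{s-A})\le\prod_{j\in\mathcal J}E|F_j^*|+O(n^{s-A}).$$

Let $\psi_j$ be the conditional characteristic function of $\sum_{|i-j|\le4m}W_i$ given $\mathcal G_j$. By (5.8) and (5.2), we may replace each $E|F_j^*|$ by $E|\psi_j(t_1)|$, within the same total error.

Take $k=\lceil b^{1/2-\kappa}/\|t_1\|\rceil$. Then $k\le3b^{(1-\kappa)/2}$, and $kt_1$ lies in the range covered by (A.6). Apply $1-\cos kx\le k^2(1-\cos x)$ to the symmetrized conditional distribution. This gives

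$$1-E|\psi_j(t_1)|^2\ge k^{-2}\{1-E|\psi_j(kt_1)|^2\}\ge\kappa k^{-2}.$$

Hence $\prod_jE|\psi_j(t_1)|\le\exp(-\kappa|\mathcal J|/2k^2)\le\exp(-cb^\kappa)$, which is negligible. ∎

*Proof of Theorem 4.1.* Let $\Lambda=\sum_k\Lambda_k$, whose coefficients are $O(b)$. Let $\Lambda^*(t)=b\sum_{r=2}^sK_r(\iota t)/r!$, the Taylor polynomial of $\log Ee^{\iota t'S}$. We first compare these two polynomials on a very small ball.

Let $u=n^{-A/p}$ and $\|t\|\le u$. Then $N\|t\|^2\to0$, so all the products in (5.3) are close to $1$, and

$$\log Ee^{\iota t'S}=\Lambda(t)+O(nu^p).$$

On the other hand, $S/n$ is bounded in $L^p$, so Taylor's formula gives

$$\log Ee^{\iota t'S}=\Lambda^*(t)+O(n^pu^p).$$

By equivalence of norms on polynomials of degree at most $s$, and rescaling, the coefficients of $\Lambda-\Lambda^*$ are $O(n^pu^{p-s})$. For $A$ large, this is $O(n^{-s})$. Part (a) follows.

Comparing quadratic parts, we also obtain $N\gamma(t)=bK_2(t)/2+O(\|t\|^2)$. Now put $t=\varepsilon\theta$. For $\|t\|\le\varepsilon^\kappa$, Lemma 5.2 gives

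$$N\log|\rho_k|\le-\tfrac12K_2(\theta)+C\varepsilon(1+\|\theta\|^3),\qquad 3\le k\le N-1.\tag{5.9}$$

The three remaining factors have modulus at most $2$.

If $\|\theta\|\le\varepsilon^{-1/3}$, the right side of (5.9) is bounded above, because $K_2\ge0$. The products in (5.3) are then bounded, and

$$\varphi(\theta)=\exp\{\Lambda^*(t)+O(n^{-s}+\varepsilon^{p-2}\|\theta\|^p)\}+O(n^{1-A}).$$

In this range, $\operatorname{Re}\Lambda^*(t)\le C$ and $\varepsilon^{p-2}\|\theta\|^p\le1$. This proves (b).

Finally, let $\theta=\lambda\omega+y$ be as in (c). Since $K_2(\omega)=\tau_n^2/\sigma_n^2\to1$, we have $K_2(\theta)=\lambda^2(1+o(1))$, and $\|\theta\|$ is of exact order $|\lambda|$.

If $\|t\|\le\varepsilon^\kappa$, then $\varepsilon\|\theta\|^3=o(\lambda^2)$, so the right side of (5.9) is at most $-\lambda^2/3$. Hence (5.3) gives $|\varphi(\theta)|\le8e^{-\lambda^2/4}+O(n^{1-A})$, and the first term is negligible.

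If $\|t\|>\varepsilon^\kappa$, then Lemma 5.3 applies, because $\|t_2\|=o(\|t\|)$ and $\|t\|=O(b^{(s-2)/2})$. Since $A$ is arbitrary, (c) follows. ∎

### 5.3. Proofs of the results from Section 3

Let $R=\varepsilon^{-\eta}$, where $\eta>0$ is small. Below, the exponents in the powers $R^C$ depend only on $s,d,\nu$, and $\eta$ is taken small enough that $R^C\le b^{\kappa/40}$ for each of them. We write $x\approx y$ if $x-y=O(\varepsilon^{p-2}R^C)$.

Let $\mathcal N$ be a centered Gaussian vector with the covariance matrix of $V$, which may be singular. With $\partial$ denoting the gradient operator, put

$$q_z(x)=\sum_{j=0}^{s-2}\frac1{j!}\Big(\sum_{r=3}^sz^{r-2}\frac{K_r(x)}{r!}\Big)^j,\qquad F(z,\lambda)=E\big[(q_z(\partial)e^{\iota\lambda G_z})(\mathcal N)\big].$$

**Lemma 5.4.** *We have $\chi_{r,n}-e_n^2\mathbb 1(r=2)=O(\varepsilon)$ for $1\le r\le s$, and $F(\varepsilon,\lambda)\approx\hat\Psi^\circ_{s,n}(\lambda)$ for $|\lambda|\le R^2$.*

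*Proof.* Hold the coefficients of the $K_r$ and the $g_k$ fixed, and treat $z$ as a variable. For a polynomial $f$, let

$$E_zf=E\Big[\Big(\exp\Big\{\sum_{r=3}^sz^{r-2}K_r(\partial)/r!\Big\}f\Big)(\mathcal N)\Big].$$

This is the formal expectation whose cumulants are $z^{r-2}K_r$ for $2\le r\le s$, and zero for other $r$. Let $\chi_r(z)$ be the cumulants of $G_z$ under $E_z$. They are polynomials in $z$ with bounded coefficients, and $\chi_r(\varepsilon)=\chi_{r,n}$.

At $z=0$, the variable $G_0=\omega'x$ is Gaussian with variance $K_2(\omega)=e_n^2+O(n^{-1})$. This proves the first assertion.

Next, $z^{r-2}$ divides $\chi_r(z)$ for $r\ge2$. To see this, apply (F4) to $r$ monomials of $G_z$ with $k$ factors in all. Consider a connecting partition with $j$ parts. The monomials and the parts form a connected graph with $r+j$ vertices and $k$ edges, so $k\ge r+j-1$. The coefficients of the monomials supply $z^{k-r}$, and the cumulants of the parts supply $z^{k-2j}$. The total exponent is $2k-r-2j\ge r-2$.

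Put $F^\circ(z,\lambda)=\exp\{\sum_{r=1}^s\chi_r(z)(\iota\lambda)^r/r!\}$. As formal power series in $(z,\lambda)$, modulo $z^{s-1}$,

$$F\equiv\sum_{r\ge0}E_z(G_z^r)\frac{(\iota\lambda)^r}{r!}=\exp\Big\{\sum_{r\ge1}\chi_r(z)\frac{(\iota\lambda)^r}{r!}\Big\}\equiv F^\circ.$$

The $z$-derivatives of $F$ and $F^\circ$ at $z=0$ are entire functions of $\lambda$. Those of order at most $s-2$ therefore coincide.

For $0\le z\le\varepsilon$ and $|\lambda|\le R^2$, the $z$-derivatives of order $s-1$ of both functions are $O(R^C)$. For $F$, this holds because $|e^{\iota\lambda G_z}|=1$ and $\mathcal N$ has bounded moments. For $F^\circ$, it holds because the exponent is $-K_2(\omega)\lambda^2/2+o(1)$. Taylor's formula now gives $F(\varepsilon,\lambda)\approx F^\circ(\varepsilon,\lambda)$.

Finally, the inner sum in (3.2) is $O(\varepsilon R^{2s})$. Hence $F^\circ(\varepsilon,\lambda)\approx\hat\Psi_{s,n}^\circ(\lambda)$. ∎

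*Proof of Theorem 3.1.*

*Step 1: reduction to a polynomial.* On the event $\|V\|\le2R$, we have $\bar X_n=O(n^{-1/2}R)$ and $\hat\Sigma_n=\Sigma_n+o(1)$, so the floor $n^{-1}$ is inactive. Replacing $H$ by $H_*$ changes $T_n$ by $O(n^{-(\nu+1)/2}R^{\nu+2})$. By (A.1)(ii), $n^{-(\nu+1)/2}=O(\varepsilon^{s-1})$. Taylor's formula for $g$ then gives

$$T_n=T^*+O(\varepsilon^{s-1}R^C)\quad\text{on }\{\|V\|\le2R\},\tag{5.10}$$

where $T^*=G_\varepsilon(V)\mathbb 1(\|V\|\le2R)$. Note that $|T^*|\le CR$.

*Step 2: localization near a line.* Fix a smooth $\vartheta:\mathbb R^D\to[0,1]$ that equals $1$ for $\|x\|\le1$ and $0$ for $\|x\|\ge2$. For $|\lambda|\le\varepsilon^{1-s}$, put

$$f_\lambda(x)=\vartheta(x/R)e^{\iota\lambda G_\varepsilon(x)},\qquad v=1+|\lambda|\varepsilon R.$$

On $\|x\|\le2R$, all derivatives of positive order of $G_\varepsilon(x)-\omega'x$ are $O(\varepsilon R)$. So the $k$th derivatives of $f_\lambda(x)e^{-\iota\lambda\omega'x}$ are $O(v^k)$. Fourier inversion and integration by parts give, for every $k$,

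$$f_\lambda(x)=\int e^{\iota(\lambda\omega+y)'x}J_\lambda(y)\,dy,\qquad |J_\lambda(y)|\le C_kR^D(1+\|y\|/v)^{-k}.$$

Thus $\int|J_\lambda|\le C(Rv)^D$. The integral of $|J_\lambda|$ over $\|y\|>Rv$ is negligible, even with a fixed polynomial weight. Also,

$$Ef_\lambda(V)=\int\varphi(\lambda\omega+y)J_\lambda(y)\,dy.\tag{5.11}$$

If $|\lambda|\ge R^2$, then $Rv\le|\lambda|(R^{-1}+\varepsilon R^2)\le|\lambda|/\log n$. By Theorem 4.1(c), (5.11) is negligible. So is $\hat\Psi^\circ_{s,n}(\lambda)$, because of its Gaussian factor.

If $|\lambda|\le R^2$, then $v\le2$, and only the points $\theta=\lambda\omega+y$ with $\|\theta\|\le CR^2$ matter in (5.11). For these, Theorem 4.1(a) and (b) give $\varphi(\theta)\approx q_\varepsilon(\iota\theta)Ee^{\iota\theta'\mathcal N}$. Integrating against $J_\lambda$, we obtain

$$Ef_\lambda(V)\approx E\big[(q_\varepsilon(\partial)f_\lambda)(\mathcal N)\big]\approx F(\varepsilon,\lambda)\approx\hat\Psi^\circ_{s,n}(\lambda).$$

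The second relation removes the cutoff. It holds because $P(\|\mathcal N\|\ge R)$ is negligible and both integrands grow at most polynomially in $(\lambda,\mathcal N)$. The third is Lemma 5.4.

*Step 3: inversion.* We have shown that $Ef_\lambda(V)\approx\hat\Psi^\circ_{s,n}(\lambda)$ for all $|\lambda|\le\varepsilon^{1-s}$. The case $\lambda=0$ gives the tail bound

$$P(\|V\|>2R)\le1-E\vartheta(V/R)\approx0.\tag{5.12}$$

Since $|e^{\iota\lambda T^*}-f_\lambda(V)|\le1-\vartheta(V/R)$, it follows that

$$Ee^{\iota\lambda T^*}\approx\hat\Psi_{s,n}^\circ(\lambda),\qquad|\lambda|\le\varepsilon^{1-s}.$$

Both sides are also $1+O(R|\lambda|)$, and we use this bound for $|\lambda|\le\varepsilon^s$. By Lemma 5.4 and $e_n\to1$, the density of $\Psi^\circ_{s,n}$ is uniformly bounded. So (F3), with $U=\varepsilon^{1-s}$, gives

$$\sup_u|P(T^*\le u)-\Psi_{s,n}^\circ(u)|=O(\varepsilon^{p-2}R^C\log n).$$

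By (5.10), (5.12) and the bounded density, the same estimate holds with $T_n$ in place of $T^*$. Since $\varepsilon^{p-2}=b^{-(s-2)/2-\kappa/4}$ and $R^C\log n=O(b^{\kappa/20})$, the theorem follows. ∎

*Proof of Corollary 3.2.* Since $b\ge n^\kappa$, the error in Theorem 3.1 is $O(\delta_n)$. It remains to check that (E1)–(E3) change $\Psi^\circ_{s,n}$ by $O(\delta_n)$, uniformly.

By Lemma 5.1(iii), the joint cumulants of $(Z,Q,B)$ up to order $s$ are bounded, and hence so is each formal moment. Thus (E1) changes each $\chi_{r,n}$ by $O(\delta_n)$. Together, (E1) and (E2) change the coefficients of the polynomial in (3.2) by $O(\delta_n)$. This changes the distribution function by $O(\delta_n)$.

For (E3), let $\Phi$ be the standard normal distribution function. After integration, each term is a bounded multiple of

$$n^{-j/2}b^{-k/2}(1+z)^r\Phi^{(r)}\big((1+z)u\big),\qquad z=a_n^{-1}\to0.$$

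The function $(1+z)^r\Phi^{(r)}((1+z)u)$ is analytic in $z$. On the disc $|z|\le1/2$ it is bounded uniformly in real $u$, because $|\arg(1+z)|\le\pi/6<\pi/4$. By Cauchy's estimates, its Taylor series converges uniformly in $u$ for $|z|\le1/4$, and the remainder after the term $z^i$ is $O(|z|^{i+1})$. The terms omitted in (E3) therefore total $O(\delta_n)$. ∎
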